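\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Cubic Dirac equation]{\bf Unconditional well-posedness for the cubic Dirac equation at the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cubic Dirac equation in $d\ge 2$ space dimensions is unconditionally locally well-posed in $H^s$ for all $s\ge (d-1)/2$, for any mass and data of any size. In two dimensions this lowers Pecher's threshold $s>3/4$ for unconditional uniqueness to the scaling exponent $1/2$, endpoint included. Norm inflation occurs for $0<s<(d-1)/2$. The proof rests on the local conservation of charge, a norm defined by integration along causal curves, and a Carleson type estimate on frequency dependent time intervals.
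\end{abstract}
\maketitle

\section{Introduction and main results}
We study the cubic Dirac equation
\begin{equation}\label{1}
i(\partial_t+\alpha\cdot\nabla)\psi+M\beta\psi=-\langle\beta\psi,\psi\rangle\beta\psi
\end{equation}
in $d\ge2$ space dimensions, subject to the initial condition
\begin{equation}\label{2}
\psi(0)=\psi_0\in H^s(\R^d)\,.
\end{equation}
The spinor $\psi$ takes values in ${\mathbb C}^n$, with scalar product $\langle\cdot,\cdot\rangle$, and the mass $M$ is any real number. The $n\times n$ matrices $\alpha^1,\dots,\alpha^d,\beta$ are hermitian, anticommute pairwise and have square $1$. For $d=2$ one may take the Pauli matrices. The exponent which is critical under scaling is
$$\sigma:=\frac{d-1}{2}\,.$$
Since $H^\sigma\subset L^4$, the cubic term belongs to $C^0([0,T],L^{4/3})$ for every $\psi\in C^0([0,T],H^\sigma)$. We call such a $\psi$ a solution if it satisfies (\ref{1}) in the sense of distributions. Uniqueness is called unconditional if it holds in the whole space $C^0([0,T],H^s)$.

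The equation goes back to the field theories of Thirring \cite{T} and Soler \cite{So}. For the Thirring model on the line, unconditional uniqueness for $s>1/4$ is due to Selberg and Tesfahun \cite{ST}, and global well-posedness in $L^2$ to Candy \cite{C}.

For $d=3$ the subcritical range $s>1$ was treated by Escobedo and Vega \cite{EV}. Small data in the critical space lead to global solutions, by Bejenaru and Herr \cite{BH} for $M\ne0$ and by Bournaveas and Candy \cite{BC} for $M=0$.

For $d=2$ Pecher \cite{P} constructed local solutions for $s>1/2$. They are unique in spaces of $X^{s,b}$ type, and he proved that they are unconditionally unique if $s>3/4$. Existence at $s=1/2$ was then obtained in \cite{BC} and \cite{BH1}. Candy and Herr \cite{CH} gave a proof for $d=2,3$ which is uniform in the mass. These three papers construct global solutions for small data, and it is noted in \cite{BC} and \cite{CH} that local solutions for large data follow. Uniqueness is obtained there in an auxiliary space or among limits of smooth solutions. For large global solutions see Candy, Herr and Nakanishi \cite{CHN}. To our knowledge the condition $s>3/4$ has not been improved, and unconditional uniqueness in the critical space has been open for both $d=2$ and $d=3$.

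In this paper we prove unconditional well-posedness for all $s\ge\sigma$, in particular in $H^{1/2}(\R^2)$ and $H^1(\R^3)$. The new assertion is uniqueness. We also give a new and elementary proof of existence, because we need a solution which is bounded in the norm $Z$ defined below. The difference $w$ of this solution and an arbitrary one satisfies a Dirac equation with a real potential $W\in L^2_{t,x}$, which drops out of the charge identity. As a result, the part of $w$ at frequency $N$ behaves like a free wave on time intervals where $\|W\|_{L^2_{t,x}}\le N^{-\sigma}$. At the critical regularity the number of these intervals exactly cancels the gain in the bilinear estimate. The main task is therefore to sum over $N$, which we do by an estimate of Carleson type.

Several of our tools have precedents. Pairing plane waves with the flux through null planes is an idea of Tataru \cite{Ta}, applied to the Dirac equation in \cite{BC}. Other approaches to null form estimates in physical space are found in \cite{WZ} and \cite{L}. Prop.~\ref{P1} uses the superposition principle for the continuity equation (cf.\ \cite{A}). The approximation by step functions in Prop.~\ref{P4} is that of Koch and Tataru \cite{KT}. Time intervals depending on the frequency appear for instance in \cite{BaC} and \cite{IKT}. Local energy inequalities were used to prove uniqueness for the critical wave equation by Masmoudi and Planchon \cite{MP}. An analogue of our uniqueness result for the cubic Schr\"odinger equation in $\dot H^{1/2}(\R^3)$ was recently proved, by other methods, by Luo and Zheng \cite{LZ}.

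With
$$\cD=\partial_t+\alpha\cdot\nabla-iM\beta\,,\qquad Q(u)=\langle\beta u,u\rangle\in\R\,,\qquad \cN(u)=iQ(u)\beta u\,,$$
equation (\ref{1}) reads $\cD\psi=\cN(\psi)$. Let $U(t)$ be the unitary group which solves $\cD u=0$, and let
$$\cI F(t)=\int_{t_0}^tU(t-t')F(t')\,dt'\,.$$
Unless we say otherwise, $t_0$ is the left endpoint of the time interval in question. Then (\ref{1}),(\ref{2}) is equivalent to $\psi=U(t)\psi_0+\cI\cN(\psi)$.

The letters $N,L$ denote numbers in $2^{\mathbb Z}$. Fix a smooth radial function $0\le\varphi\le1$ with $\varphi(\xi)=1$ for $|\xi|\le1$ and $\varphi(\xi)=0$ for $|\xi|\ge2$. Let $P_{\le N}$ be the spatial Fourier multiplier with symbol $\varphi(\xi/N)$, and let $P_N=P_{\le N}-P_{\le N/2}$ and $P_{>N}=1-P_{\le N}$. We write $u_{\le N}$, $u_N$, $u_{>N}$ for the corresponding parts of $u$.

For $u\in{\mathbb C}^n$ let $j(u)=(\langle\alpha^ku,u\rangle)_{k=1}^d\in\R^d$. Since $(\alpha\cdot\omega)^2=1$ for $\omega\in S^{d-1}$, we have $|j(u)|\le|u|^2$, and $\Pi_\omega=\frac12(1+\alpha\cdot\omega)$ is an orthogonal projection. Define $B(u,v)\ge0$ by
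$$B(u,v)^2=|u|^2|v|^2-j(u)\cdot j(v)=\langle(|u|^2-\alpha\cdot j(u))v,v\rangle\,.$$
It is symmetric and is a seminorm in each argument.

We now introduce the function spaces. Throughout, $I$ is a compact interval with $|M||I|\le1$, and $L^p(I)$ stands for $L^p(I\times\R^d)$. A causal curve is a Lipschitz map $\gamma:I\to\R^d$ with $|\dot\gamma|\le1$. We put $A_\gamma(t)=(1-\alpha\cdot\dot\gamma(t))^{1/2}$ and, for measurable functions,
\begin{align*}
\|\chi\|_{Z(I)}&=\sup_{\gamma\ {\rm causal}}\ \esssup_{y\in\R^d}\Big(\int_I|A_\gamma(t)\chi(t,\gamma(t)+y)|^2dt\Big)^{1/2},\\
\|u\|_{Y(I)}&=\sup\{\|B(u,\chi)\|_{L^2(I)}:\|\chi\|_{Z(I)}\le1\}\,,\\
\|\chi\|_{Z_*(I)}&=\sup\Big(\sum_k\|\chi\|_{Z(J_k)}^{10}\Big)^{1/10}.
\end{align*}
The last supremum is over all finite partitions of $I$ into intervals $J_k$. We omit the interval when it is clear. We also use
$$\|u\|_{Y^s}^2=\|u\|_Y^2+\sum_NN^{2s}\|u_{>N}\|_Y^2\,,\qquad\|u\|_{S_N}^2=N^{2\sigma}\|u\|_Y^2+\|u\|_Z^2\,,$$
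$$\|F\|_{Y'}=\sup_{\|u\|_Y\le1}\|\langle F,u\rangle\|_{L^1}\,,\qquad\|F\|_{Z'}=\sup_{\|\chi\|_Z\le1}\|\langle F,\chi\rangle\|_{L^1}\,.$$

The following facts are immediate from the definitions. All these norms are invariant under translations in $x$, and they satisfy Minkowski's integral inequality and Fatou's lemma. Hence $P_{\le N}$, $P_N$, $P_{>N}$ are uniformly bounded in them. For an interval $J\subset I$, the norm of $u$ on $J$ equals that of $1_Ju$ on $I$ and is at most that of $u$ on $I$. The squares of the norms of $Y$, $Z$ and $S_N$ are subadditive with respect to partitions of $I$. Moreover
\begin{equation}\label{3}
\|u\|_{L^\infty_tL^2_x}\lesssim\|u\|_Y\,,\qquad\|\chi\|_Z\le\|\chi\|_{Z_*}\lesssim\|\chi\|_{L^2_tL^\infty_x}\,.
\end{equation}
For the first inequality take $\chi=g(t)e_k$, where $(e_k)$ is an orthonormal basis of ${\mathbb C}^n$, and note that $\sum_kB(u,e_k)^2=n|u|^2$.

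We use three linear estimates, which are proved in Section 3.

\begin{prop}\label{P1}
Let $u\in C^0(I,H^\sigma)$, $\cD u=F\in L^\infty(I,L^{4/3})$ and $t_0\in I$. Then
$$\|u\|_Y^2\le\|u(t_0)\|_{L^2}^2+2\|\re\langle F,u\rangle\|_{L^1(I)}<\infty\,.$$
\end{prop}

\begin{prop}\label{P2}
For $f\in H^\sigma$ we have $\|U(t)f\|_Y\le\|f\|_{L^2}$ and $\|U(t)f\|_{Z_*}\lesssim\|f\|_{\dot H^\sigma}$.
\end{prop}

\begin{prop}\label{P3}
Let $F\in L^\infty(I,L^{4/3})$ and let $t_0$ be either endpoint of $I$. Then
\begin{align}
\label{4}\|\cI F\|_Y&\lesssim\|F\|_{Y'}\,,\\
\label{5}\|P_N\cI F\|_{S_N}&\lesssim\min(N^\sigma\|F\|_{Y'},N^{2\sigma}\|F\|_{Z'})\,,\\
\label{6}\sum_NN^{-2\sigma}\Big\|P_N\int_IU(-t)F(t)\,dt\Big\|_{L^2}^2&\lesssim\|F\|_{Z'}^2\,.
\end{align}
\end{prop}

Our main theorem is the following.

\begin{theorem}\label{T1}
Let $d\ge2$, $M\in\R$ and $s\ge\sigma=(d-1)/2$.

{\rm (a)} For every $T>0$ the problem (\ref{1}),(\ref{2}) has at most one solution in $C^0([0,T],H^\sigma(\R^d))$.

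{\rm (b)} For every $\psi_0\in H^s(\R^d)$ there are $T>0$ and a solution $\psi\in C^0([0,T],H^s(\R^d))$. The same $T$ can be used in a neighbourhood of $\psi_0$ in $H^s$, and there the solution depends continuously on the data. If $s>\sigma$, then $T$ depends on $\psi_0$ only through $\|\psi_0\|_{H^s}$.
\end{theorem}

The small dispersion method of Christ, Colliander and Tao \cite{CCT} shows that well-posedness holds for no other positive $s$.

\begin{theorem}\label{T2}
Let $0<s<\sigma$ and $\epsilon>0$. There are $\psi_0\in C_0^\infty(\R^d)$, $T\in(0,\epsilon)$ and a solution $\psi\in C^0([0,T],H^\sigma)$ of (\ref{1}),(\ref{2}) with $\|\psi_0\|_{H^s}<\epsilon$ and $\|\psi(T)\|_{H^s}>1/\epsilon$.
\end{theorem}

Implicit constants depend only on $d$ and $n$, and on $s$ where it occurs. For $G\in L^2(I)$ we denote by $G^{(N)}$ the function obtained by restricting the spatial Fourier transform of $G$ to $N/4\le|\xi|\le4N$.

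\section{Proof of the Theorems}

The proof of Theorem \ref{T1} reduces to two propositions. In both of them $I=[0,T]$.

\begin{prop}\label{P4}
For $u,v\in C^0(I,H^\sigma)$ with finite norms in $Y^\sigma$ and $Z_*$ we have
\begin{align}
\label{7}\|\cI(\cN(u)-\cN(v))\|_Y&\lesssim(\|u\|_Z+\|v\|_Z)^2\|u-v\|_Y\,,\\
\label{8}\|P_{>N}\cI\cN(u)\|_Y&\lesssim\|u\|_Z^2\|u_{>N/8}\|_Y\,,\\
\label{9}\|\cI\cN(u)\|_{Z_*}&\lesssim\|u\|_{Z_*}^2\|u\|_{Y^\sigma}\,.
\end{align}
\end{prop}

\begin{prop}\label{P5}
There is an $\epsilon>0$ with the following property. Let $\phi,\psi\in C^0(I,H^\sigma)$ be solutions with $\phi(0)=\psi(0)$, and put $b_N=\min(\|\phi\|_Z,N^\sigma\|\phi_{>N/8}\|_Y)$. If
\begin{equation}\label{10}
\|\psi-\phi\|_{L^\infty_t\dot H^\sigma_x}\le\epsilon\,,\qquad\|\phi\|_Z(1+\|\phi\|_{Y^\sigma})\le\epsilon\,,\qquad\sum_Nb_N^2\le\epsilon^2\,,
\end{equation}
then $\psi=\phi$ on $I$.
\end{prop}

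\begin{proof}[{\bf Proof of Theorem \ref{T1}}]
(b) We first note that a function $u\in C^0(I,H^{-\sigma})$ with $\|u\|_{Y^s}<\infty$ belongs to $C^0(I,H^s)$, because $u_{\le N}\to u$ uniformly in $H^s$ by (\ref{3}).

Let $R=C(1+\|\psi_0\|_{H^s})$ and $\delta=c/R$, with $C$ large and $c$ small. By Prop.~\ref{P2}, (\ref{3}) and Bernstein's inequality we have $\|U(t)\psi_0\|_{Y^s}\le R/4$ and, for every $N$,
\begin{equation}\label{11}
\|U(t)\psi_0\|_{Z_*([0,T])}\lesssim T^{1/2}N^{d/2}\|\psi_0\|_{L^2}+\|P_{>N}\psi_0\|_{\dot H^\sigma}\,.
\end{equation}
Choose first $N$ and then $T$ so that the left side is at most $\delta/4$. For $s>\sigma$ this choice depends on $\psi_0$ only through its norm. The set
$$\{u\in C^0(I,H^s):\|u\|_{Y^s}\le R,\ \|u\|_{Z_*}\le\delta\}$$
is complete in the metric of $Y$, by (\ref{3}) and Fatou's lemma. Prop.~\ref{P4} gives $\|\cI\cN(u)\|_{Y^s}+\|\cI\cN(u)\|_{Z_*}\lesssim\delta^2R$ on this set. So $u\mapsto U(t)f+\cI\cN(u)$ maps it into itself for all $f$ near $\psi_0$ in $H^s$, and is a contraction by (\ref{7}). The fixed point $\phi=\phi[f]$ is a solution, and
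$$\|\phi[f]-\phi[g]\|_Y\lesssim\|f-g\|_{L^2}\,.$$

Let $f$ range over a compact subset of this neighbourhood, and put
$$\tau_L=\sup_f\Big(\sum_{N\ge L}N^{2s}\|P_{>N}\phi[f]\|_Y^2\Big)^{1/2}\le R\,.$$
By (\ref{8}) we have $\tau_L\le o(1)+\frac12\tau_{L/8}$ as $L\to\infty$, so $\tau_L\to0$. Together with the $L^2$ estimate this proves continuity of $f\mapsto\phi[f]\in C^0(I,H^s)$.

Applying (\ref{9}) on $[0,T']\subset I$ we get $\|\phi[\psi_0]\|_{Z_*([0,T'])}\le2\|U(t)\psi_0\|_{Z_*([0,T'])}$. Hence by (\ref{11})
\begin{equation}\label{12}
\|\phi[\psi_0]\|_{Z([0,T'])}\to0\qquad(T'\to0)\,.
\end{equation}

(a) By continuity and translation in time it suffices to show that any solution $\psi$ coincides on some interval $[0,T']$ with the solution $\phi=\phi[\psi(0)]$ constructed above for $s=\sigma$. We check (\ref{10}) on $[0,T']$ for small $T'$. The first condition follows from continuity and the second from (\ref{12}). The third follows from (\ref{12}) and dominated convergence, since $\sum_NN^{2\sigma}\|\phi_{>N/8}\|_Y^2$ is finite on the interval of construction. Now apply Prop.~\ref{P5}.
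\end{proof}

The null structure enters through two pointwise inequalities. The second allows us to regroup the factors of the cubic term.

\begin{lemma}\label{L1}
For $u,v,z\in{\mathbb C}^n$ we have
$$|\langle\beta u,v\rangle|\le B(u,v)\,,\qquad B(v,v)B(u,z)\le2B(v,u)B(v,z)\,.$$
\end{lemma}

\begin{proof}
Write $j(u)=|j(u)|\omega$ with $|\omega|=1$, and let $u_\pm=\Pi_{\pm\omega}u$ and $v_\pm=\Pi_{\pm\omega}v$. Then $|j(u)|=|u_+|^2-|u_-|^2$ and $\omega\cdot j(v)=|v_+|^2-|v_-|^2$, so
$$B(u,v)^2=2(|u_+|^2|v_-|^2+|u_-|^2|v_+|^2)\,.$$
Since $\beta\Pi_\omega=\Pi_{-\omega}\beta$, we have $|\langle\beta u,v\rangle|\le|u_+||v_-|+|u_-||v_+|$. This proves the first claim.

For $p=(\rho,j)$ and $p'=(\rho',j')$ in $\R^{1+d}$ let $[p,p']=\rho\rho'-j\cdot j'$. If $p_k=(1,\omega_k)$ with $|\omega_k|=1$, then $[p_k,p_l]=\frac12|\omega_k-\omega_l|^2$. So Ptolemy's inequality for four points of $\R^d$ gives
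$$[p_1,p_2][p_3,p_4]\le2[p_1,p_3][p_2,p_4]+2[p_1,p_4][p_2,p_3]\,.$$
Both sides are linear in each $p_k$, so this extends to the convex cone $|j|\le\rho$. Apply it to the vectors $(|\cdot|^2,j(\cdot))$ of $v,v,u,z$.
\end{proof}

The lemma and the definitions of the norms give, for scalar functions $G$,
\begin{gather}
\label{13}\|\langle\beta u,\chi\rangle\|_{L^2}\le\|B(u,\chi)\|_{L^2}\le\|u\|_Y\|\chi\|_Z\,,\\
\label{14}\|G\beta\chi\|_{Y'}\le\|G\|_{L^2}\|\chi\|_Z\,,\qquad\|G\beta u\|_{Z'}\le\|G\|_{L^2}\|u\|_Y\,,\\
\label{15}\|Q(\chi)\beta u\|_{Y'}\le2\|\chi\|_Z\|B(u,\chi)\|_{L^2}\,.
\end{gather}

\begin{proof}[{\bf Proof of Prop. \ref{P4}}]
We have $Q(u)-Q(v)=\re\langle\beta(u-v),u+v\rangle$ and
$$\cN(u)-\cN(v)=i(Q(u)-Q(v))\beta u+iQ(v)\beta(u-v)\,.$$
Thus on every subinterval of $I$
\begin{equation}\label{16}
\|\cN(u)-\cN(v)\|_{Y'}\lesssim(\|u\|_Z+\|v\|_Z)\|B(u-v,u)+B(u-v,v)\|_{L^2}\,.
\end{equation}
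With (\ref{4}) and (\ref{13}) this gives (\ref{7}). As $P_{>N}\cN(u_{\le N/8})=0$, the choice $v=u_{\le N/8}$ gives (\ref{8}).

For (\ref{9}) let $a(t)=U(-t)\cI\cN(u)(t)$. By (\ref{7}) and (\ref{8}) we have $a\in C^0(I,H^\sigma)$. Define a measure on $I$ by
$$\nu(J)=\sum_NN^{2\sigma}\|B(u_{>N/8},u)+B(u_{>N/8},u_{\le N/8})\|_{L^2(J)}^2\,.$$
By (\ref{13}), $\nu(I)\lesssim\|u\|_Z^2\|u\|_{Y^\sigma}^2$. We use $\|f\|_{\dot H^\sigma}^2\sim\sum_NN^{2\sigma}\|f_{>N}\|_{L^2}^2$ and apply (\ref{3}), (\ref{4}) and (\ref{16}) on $J=[t,t']$, again with $v=u_{\le N/8}$. This yields
$$\|a(t')-a(t)\|_{\dot H^\sigma}\lesssim\|u\|_{Z(J)}\nu(J)^{1/2}\,.$$
Since $\frac35=\frac1{10}+\frac12$, H\"older's inequality gives
$$V:=\sup_{t_0<\dots<t_m}\Big(\sum_l\|a(t_{l+1})-a(t_l)\|_{\dot H^\sigma}^{5/3}\Big)^{3/5}\lesssim\|u\|_{Z_*}^2\|u\|_{Y^\sigma}\,.$$

We may assume $V>0$. For $k\ge0$ let $t_0=0$, let $t_{l+1}$ be the first time after $t_l$ at which $\|a(t)-a(t_l)\|_{\dot H^\sigma}=2^{1-k}V$, and let $a_k$ be the step function which equals $a(t_l)$ from $t_l$ up to the next of these times. Then $a_0=0$ and $a_k\to a$ uniformly in $\dot H^\sigma$. The difference $a_{k+1}-a_k$ has $O(2^{5k/3})$ steps, and its values $f_l$ satisfy $\|f_l\|_{\dot H^\sigma}\lesssim2^{-k}V$. By the subadditivity of $\|\cdot\|_Z^2$, the triangle inequality in $\ell^5$ and Prop.~\ref{P2},
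$$\|U(t)(a_{k+1}-a_k)\|_{Z_*}^2\le\sum_l\|U(t)f_l\|_{Z_*}^2\lesssim2^{-k/3}V^2\,.$$
Summation over $k$ and Fatou's lemma give $\|U(t)a\|_{Z_*}\lesssim V$, which proves (\ref{9}).
\end{proof}

\begin{proof}[{\bf Proof of Prop. \ref{P5}}]
Let $w=\psi-\phi$ and
$$W=Q(\psi)-Q(\phi)=Q(w)+2\re\langle\beta w,\phi\rangle\,.$$
Then $W$ is real, $W\in L^\infty_tL^2_x$, $w(0)=0$ and
\begin{equation}\label{17}
\cD w=iW\beta w+F\,,\qquad F=iW\beta\phi+iQ(\phi)\beta w\,.
\end{equation}
All source terms below lie in $L^\infty_tL^{4/3}_x$, because $H^\sigma\subset L^4$. In particular $\|w\|_{Y(I)}<\infty$ by Prop.~\ref{P1}.

Let $g_N=Q(\phi)-Q(\phi_{\le N/16})$. By (\ref{13}) and (\ref{10}) we have $\sum_NN^{2\sigma}\|g_N\|_{L^2(I)}^2\lesssim\epsilon^2$. Define an absolutely continuous measure on $I$ by
\begin{align*}
\mu(J)={}&\|W\|_{L^2(J)}^2+\|Q(w)\|_{L^2(J)}^2+\|B(w,\phi)\|_{L^2(J)}^2\\
&+\epsilon^{-2}\|w\|_{Y(I)}^2\sum_NN^{2\sigma}\|g_N\|_{L^2(J)}^2\,.
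\end{align*}
By (\ref{13}),
\begin{equation}\label{18}
\mu(I)\lesssim\|w\|_{Y(I)}^2+\|Q(w)\|_{L^2(I)}^2<\infty\,.
\end{equation}
We shall bound the right side by a small multiple of $\mu(I)$. The implicit constants in this proof do not depend on $\epsilon\le1$ or on the parameters $\eta_0$, $\eta$, $N_0$, $N_1$ introduced below.

\medskip\noindent
{\bf Part I: Estimates on a single interval.} Let $J\subset I$ have left endpoint $t_J$. Put $v=U(t-t_J)w(t_J)$ and $r=w-v$. Then $\|v\|_{Z(J)}\lesssim\epsilon$ by Prop.~\ref{P2}, and by (\ref{14}) and (\ref{15})
$$\cD r=iW\beta r+F'\,,\qquad F'=iW\beta v+F\,,\qquad\|F'\|_{Y'(J)}\lesssim\epsilon\mu(J)^{1/2}\,.$$
As $W$ is real, $\re\langle iW\beta r,r\rangle=0$. So Prop.~\ref{P1} shows that $\|r\|_Y$ is finite and that $\|r\|_Y^2\le2\|F'\|_{Y'}\|r\|_Y$. Since $v=0$ for $J=I$, we obtain
\begin{equation}\label{19}
\|r\|_{Y(J)}\lesssim\epsilon\mu(J)^{1/2}\,,\qquad\|w\|_{Y(I)}\lesssim\epsilon\mu(I)^{1/2}\,.
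\end{equation}
If $\mu(I)=0$ we are done. We assume $\mu(I)>0$ and derive a contradiction.

Let $\eta_0\le1$ be a small constant, to be fixed in Part II. Choose the dyadic number $N_0$ such that $\eta:=N_0^{2\sigma}\mu(I)\in(2^{-2\sigma}\eta_0,\eta_0]$. Let $\cJ_{N_0}=\{I\}$, and obtain $\cJ_{2N}$ by dividing each interval of $\cJ_N$ into $2^{2\sigma}=2^{d-1}$ intervals of equal $\mu$-measure. Thus
\begin{equation}\label{20}
N^\sigma\mu(J)^{1/2}=\eta^{1/2}\qquad(J\in\cJ_N)\,.
\end{equation}
For $J\in\cJ_N$ and $L\le4N$ we get from (\ref{5}), (\ref{14}) and (\ref{19})
$$\|r_L\|_{Z(J)}\lesssim L^\sigma\|F'\|_{Y'(J)}+L^{2\sigma}\|W\|_{L^2(J)}\|r\|_{Y(J)}\lesssim\epsilon(L/N)^\sigma\,.$$
We sum this geometric series. Using also (\ref{19}) for $r_{>L}$ and Prop.~\ref{P2} for $v$, we conclude that
\begin{equation}\label{21}
\|w_{\le L}\|_{Z(J)}+L^\sigma\|w_{>L}\|_{Y(J)}\lesssim\epsilon\qquad(J\in\cJ_N,\ L\le4N)\,.
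\end{equation}

\medskip\noindent
{\bf Part II: The Carleson estimate.} Fix $N_1\ge N_0$ and let $\cT$ be the union of the levels $\cJ_N$ with $N_0\le N\le N_1$. From now on all intervals belong to $\cT$. For a family of numbers $x=(x_J)$ define the norm $\cC(x)$ by
$$\cC(x)^2=\max_{J_0}\frac1{\mu(J_0)}\sum_{J\subset J_0}\mu(J)|x_J|^2\,.$$
A family which is supported on a bounded number of levels satisfies $\cC(x)\lesssim\max|x_J|$. For $J\in\cJ_N$ let
\begin{gather*}
y_J=\|w_N\|_{S_N(J)}\,,\qquad\tilde y_J=\sum_{N/4\le L\le4N}\|w_L\|_{S_L(J)}\,,\\
c_J=N^\sigma\min_{t\in J}\|w_N(t)\|_{L^2}\,,\qquad e_J=N^{2\sigma}\|g_N\|_{L^2(J)}\|w\|_{Y(I)}\,,\\
\theta_J=\mu(J)^{-1/2}\big(\|W^{(N)}\|_{L^2(J)}+\|Q(w)^{(N)}\|_{L^2(J)}\big)\,.
\end{gather*}
By (\ref{21}) we have $y_J\le\tilde y_J\lesssim\epsilon$. As $\cT$ is finite, so is
$$\Lambda:=\epsilon+\cC(y)\,.$$
Our aim is to prove $\Lambda\lesssim\epsilon$. We start from
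\begin{equation}\label{22}
\cC(\theta)\lesssim1\,,\qquad\cC(c)\lesssim\epsilon\,,\qquad\cC(e)\le\epsilon\,,\qquad\cC(\tilde y)\lesssim\Lambda\,.
\end{equation}
The first bound is Plancherel's theorem. The second and third follow from
\begin{align*}
\sum_{J\subset J_0}\mu(J)c_J^2&\le\int_{J_0}\sum_NN^{2\sigma}\|w_N(t)\|_{L^2}^2\,d\mu(t)\lesssim\epsilon^2\mu(J_0)\,,\\
\sum_{J\subset J_0}\mu(J)e_J^2&\le\eta\|w\|_{Y(I)}^2\sum_NN^{2\sigma}\|g_N\|_{L^2(J_0)}^2\le\epsilon^2\mu(J_0)\,.
\end{align*}
For the fourth let $J_0\in\cJ_{N'}$. On the levels $N',2N',N_1/2,N_1$ we use $\tilde y_J\lesssim\epsilon$. On any other level $N$, every $L\in[N/4,4N]$ lies in $[N',N_1]$. Monotonicity in the interval (if $L\le N$) or subadditivity (if $L>N$) then gives
$$\sum_{J\in\cJ_N,\,J\subset J_0}\mu(J)\|w_L\|_{S_L(J)}^2\lesssim\sum_{K\in\cJ_L,\,K\subset J_0}\mu(K)y_K^2\,.$$
Summation over $N$ and $L$ completes the proof of (\ref{22}).

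Now let $J\in\cJ_N$ with $8N\le N_1$. By (\ref{17}), on $J$ the function $w_N$ is the sum of a free wave and the four terms $iP_N\cI G$, where
$$G=W\beta\phi\,,\quad Q(\phi)\beta w\,,\quad W\beta w_{\le4N}\,,\quad W\beta w_{>4N}\,.$$
Let $x_J^1,\dots,x_J^4$ be the $S_N(J)$ norms of these terms. We compute the $L^2$ norm of the free wave at a time where the minimum in $c_J$ is attained. Then (\ref{3}) and Prop.~\ref{P2} give
\begin{equation}\label{23}
y_J\lesssim c_J+x_J^1+x_J^2+x_J^3+x_J^4\,.
\end{equation}
We estimate the $x_J^k$ by (\ref{5}), (\ref{13})--(\ref{15}) and (\ref{20}). On the levels with $8N>N_1$ we set $x^k_J=0$.

\smallskip\noindent
{\bf Case 1:} $G=W\beta\phi$. Placing $G$ in $Y'$ gives $x_J^1\lesssim\|\phi\|_Z$. We also have
$$P_NG=P_N(W^{(N)}\beta\phi_{\le N/8})+P_N(W\beta\phi_{>N/8})\,.$$
Placing the first term in $Y'$ and the second in $Z'$ gives $x_J^1\lesssim\epsilon\theta_J+N^\sigma\|\phi_{>N/8}\|_Y$. Hence $x_J^1\lesssim\epsilon\theta_J+b_N$, and $\cC(x^1)\lesssim\epsilon$ by (\ref{10}) and (\ref{22}).

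\smallskip\noindent
{\bf Case 2:} $G=Q(\phi)\beta w$. The function $Q(\phi_{\le N/16})$ has frequencies $|\xi|\le N/4$. Therefore
$$P_NG=P_N\big(Q(\phi_{\le N/16})\beta(w_{\le4N}-w_{\le N/8})\big)+P_N(g_N\beta w)\,.$$
We place the first term in $Y'$ and the second in $Z'$. This gives $x_J^2\lesssim\epsilon^2\tilde y_J+e_J$, so $\cC(x^2)\lesssim\epsilon^2\Lambda+\epsilon$.

\smallskip\noindent
{\bf Case 3:} $G=W\beta w_{\le4N}$. Here
$$P_NG=P_N(W^{(N)}\beta w_{\le N/8})+P_N\big(W\beta(w_{\le4N}-w_{\le N/8})\big)\,.$$
We place both terms in $Y'$ and use (\ref{21}) for the first. This gives $x_J^3\lesssim\epsilon\theta_J+\eta^{1/2}\tilde y_J$, so $\cC(x^3)\lesssim\epsilon+\eta^{1/2}\Lambda$.

\smallskip\noindent
{\bf Case 4:} $G=W\beta w_{>4N}$. This is the main case. For $K\in\cJ_L$ let
$$F_K=1_KW^{(L)}\beta w_L\quad(L<N_1)\,,\qquad F_K=1_KW\beta w_{>N_1/2}\quad(L=N_1)\,.$$
These functions do not depend on $N$. Inspection of the Fourier supports shows that on $J$
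$$P_NG=\sum_{8N\le L\le N_1}\ \sum_{K\in\cJ_L,\,K\subset J}P_NF_K\,.$$
Put
$$\lambda_K=\eta^{1/2}\mu(K)^{-1}\|F_K\|_{Z'}\,.$$
By (\ref{14}), (\ref{20}) and (\ref{21}) we have $\lambda_K\le\theta_Ky_K$ if $L<N_1$, and $\lambda_K\lesssim\epsilon$ if $L=N_1$. So the Cauchy--Schwarz inequality gives $\sum_{K'\subset K}\mu(K')\lambda_{K'}\lesssim\Lambda\mu(K)$ for every $K$. Two intervals of $\cT$ are nested or do not overlap. Using the last bound twice, we therefore obtain for every $J_0$
\begin{equation}\label{24}
\int_{J_0}\Big(\sum_{K\subset J_0}\lambda_K1_K\Big)^2d\mu\le2\sum_{K\subset J_0}\lambda_K\sum_{K'\subset K}\mu(K')\lambda_{K'}\lesssim\Lambda^2\mu(J_0)\,.
\end{equation}

With $f_K=\int_KU(-t)F_K(t)\,dt$ we have
$$\cI F_K=1_K\cI F_K+1_{\{t>\sup K\}}U(t)f_K\,.$$
Accordingly $x_J^4\le x_J'+x_J''$, where $x_J'$ is the norm of the sum of the first parts and $x_J''$ that of the second parts.

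For fixed $L$ the first parts are supported on non-overlapping intervals. Hence, by subadditivity, (\ref{5}) and (\ref{20}),
\begin{align*}
x_J'&\lesssim\sum_{L\ge8N}N^{2\sigma}\Big(\sum_{K\in\cJ_L,\,K\subset J}\|F_K\|_{Z'}^2\Big)^{1/2}\\
&=\eta^{1/2}\sum_{L\ge8N}\Big(\frac NL\Big)^\sigma\Big(\frac1{\mu(J)}\sum_{K\in\cJ_L,\,K\subset J}\mu(K)\lambda_K^2\Big)^{1/2}.
\end{align*}
We apply the Cauchy--Schwarz inequality in $L$ with the weights $(N/L)^\sigma$ and sum over $J$. Each $K$ lies in only one interval of each coarser level. So (\ref{24}) gives
$$\sum_{J\subset J_0}\mu(J)(x_J')^2\lesssim\eta\sum_{K\subset J_0}\mu(K)\lambda_K^2\lesssim\eta\Lambda^2\mu(J_0)\,.$$

For the second parts we have no gain in $N/L$, and we use orthogonality in $N$ instead. By (\ref{6}) the numbers
$$a_{N,K}=\eta^{1/2}\mu(K)^{-1}N^{-\sigma}\|P_Nf_K\|_{L^2}$$
satisfy $\sum_Na_{N,K}^2\lesssim\lambda_K^2$. Fix $J_0$ and let $\Phi_N=\sum_{K\subset J_0}a_{N,K}1_K$. For $J\subset J_0$ with $J\in\cJ_N$, Prop.~\ref{P2} and (\ref{20}) give
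$$x_J''\lesssim N^\sigma\sum_{K\subset J}\|P_Nf_K\|_{L^2}=\frac{\eta^{1/2}}{\mu(J)}\sum_{K\subset J}\mu(K)a_{N,K}\le\frac{\eta^{1/2}}{\mu(J)}\int_J\Phi_N\,d\mu\,.$$
By the triangle inequality in $\ell^2$ we have $(\sum_N\Phi_N^2)^{1/2}\lesssim\sum_{K\subset J_0}\lambda_K1_K$. So Jensen's inequality and (\ref{24}) yield
$$\sum_{J\subset J_0}\mu(J)(x_J'')^2\lesssim\eta\int_{J_0}\sum_N\Phi_N^2\,d\mu\lesssim\eta\Lambda^2\mu(J_0)\,.$$
Thus $\cC(x^4)\lesssim\eta^{1/2}\Lambda$.

\smallskip
We insert the four cases into (\ref{23}), and use $y_J\lesssim\epsilon$ on the at most three levels with $8N>N_1$. The result is
$$\Lambda\lesssim\epsilon+(\eta^{1/2}+\epsilon^2)\Lambda\,.$$
We now fix $\eta_0$ so small that, for all small $\epsilon$, the last term can be absorbed. Then, uniformly in $N_1$,
\begin{equation}\label{25}
\cC(y)+\cC(\tilde y)\lesssim\epsilon\,.
\end{equation}

\medskip\noindent
{\bf Part III: The estimate for $Q(w)$.} We have
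$$Q(w_{\le N})-Q(w_{\le N/2})=2\re\langle\beta w_N,w_{\le N/8}\rangle+\re\langle\beta w_N,2w_{N/4}+2w_{N/2}+w_N\rangle\,.$$
The first term on the right has frequencies in $N/4\le|\xi|\le4N$. For $J\in\cJ_N$ it follows from (\ref{13}), (\ref{20}) and (\ref{21}) that
\begin{align*}
\Big|\int_J\!\int Q(w)\big(Q(w_{\le N})-Q(w_{\le N/2})\big)\,dx\,dt\Big|&\lesssim\mu(J)^{1/2}N^{-\sigma}y_J(\epsilon\theta_J+\tilde y_J)\\
&=\eta^{-1/2}\mu(J)y_J(\epsilon\theta_J+\tilde y_J)\,.
\end{align*}
Moreover $\|Q(w_{\le N_0})\|_{L^2(I)}\lesssim\epsilon^2\mu(I)^{1/2}$ by (\ref{13}), (\ref{19}) and (\ref{21}). We sum over $J$ and use the Cauchy--Schwarz inequality, (\ref{22}) and (\ref{25}):
$$\Big|\int_I\!\int Q(w)Q(w_{\le N_1})\,dx\,dt\Big|\lesssim\eta_0^{-1/2}\epsilon^2\mu(I)\,.$$
As $N_1\to\infty$ we have $w_{\le N_1}\to w$ in $L^4(I)$, so the left side tends to $\|Q(w)\|_{L^2(I)}^2$. With (\ref{18}) and (\ref{19}) we arrive at
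$$\mu(I)\lesssim\eta_0^{-1/2}\epsilon^2\mu(I)\,.$$
For small $\epsilon$ this contradicts $0<\mu(I)<\infty$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T2}}]
Fix a real function $0\ne\zeta\in C_0^\infty(\R^d)$ and a unit vector $e$ with $\beta e=e$. For $\delta,\lambda\in(0,1)$ let $a=\delta\lambda^{s-d/2}$ and $\psi(t,x)=a\,u(a^2t,x/\lambda)$. Then (\ref{1}) becomes
$$\partial_\tau u+\nu\,\alpha\cdot\nabla u=i(m+Q(u))\beta u\,,\qquad\nu=\delta^{-2}\lambda^{2(\sigma-s)}\,,\quad m=Ma^{-2}\,.$$
We prescribe $u(0)=\zeta e$. For $\nu=m=0$ the solution is $u^0=\zeta\exp(i\tau\zeta^2)e$. Its $L^2$ norm is constant, and for large $\tau$ we have $\|u^0(\tau)\|_{\dot H^1}\gtrsim\tau$ and $\|u^0(\tau)\|_{\dot H^2}\lesssim\tau^2$. Interpolation gives $\|u^0(\tau)\|_{\dot H^s}\gtrsim\tau^s$.

Fix $\delta$, $\tau_0$ and an integer $k>d/2$, and let $\lambda\to0$. Then $a\to\infty$ and $\nu,m\to0$. The function $u^0$ solves the equation for $u$ up to an error $O(\nu+|m|)$ in $C^0([0,\tau_0],H^k)$. The linear flow is unitary on the algebra $H^k$. By Gronwall's inequality, $u$ therefore exists on $[0,\tau_0]$ for small $\lambda$ and converges to $u^0$ in $C^0([0,\tau_0],H^k)$. For large $\tau_0$ and small $\lambda$ we thus have, with $T=\tau_0a^{-2}$,
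$$\|\psi(0)\|_{H^s}\lesssim\delta\,,\qquad\|\psi(T)\|_{\dot H^s}=\delta\|u(\tau_0)\|_{\dot H^s}\gtrsim\delta\tau_0^s\,.$$
Choose first $\delta$ small, then $\tau_0$ large, and finally $\lambda$ small.
\end{proof}

\section{Proof of the linear estimates}

\begin{proof}[{\bf Proof of Prop. \ref{P1}}]
Let $\rho=|u|^2$, $j=j(u)$ and $q=2\re\langle F,u\rangle$. Since $u\in C^0(I,L^2\cap L^4)$, we have $q\in L^\infty_tL^1_x$, and mollification of $u$ in $x$ justifies the charge identity
$$\partial_t\rho+\nabla\cdot j=q\,.$$
Let $\|\chi\|_Z\le1$. By truncation, mollification and Fatou's lemma we may assume that $\chi$ is bounded and continuous in $x$. Then $\int_I|A_\gamma\chi(t,\gamma(t))|^2dt\le1$ for every causal curve.

Let $\kappa_\delta(x)=c\,\delta^{-d}\exp(-\sqrt{1+|x/\delta|^2})$, with $c$ chosen so that $\int\kappa_\delta=1$. Put
$$\rho_\delta=\kappa_\delta*\rho+\delta\kappa_\delta>0\,,\quad j_\delta=\kappa_\delta*j\,,\quad q_\delta=\kappa_\delta*q\,,\quad b=j_\delta/\rho_\delta\,.$$
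Each derivative of $\kappa_\delta$ is bounded by a multiple of $\kappa_\delta$. So $b$ is continuous, its $x$-derivatives are bounded, and $|b|\le1$. Its flow $X(t,y)$, with $X(t_0,y)=y$, consists of diffeomorphisms, and each $X(\cdot,y)$ is a causal curve.

Since $\partial_t\rho_\delta+\nabla\cdot(\rho_\delta b)=q_\delta$, the function $m(t,y)=\rho_\delta(t,X)\det\nabla_yX$ satisfies $\partial_tm=q_\delta(t,X)\det\nabla_yX$. Hence
$$\int\sup_{t\in I}m(t,y)\,dy\le\|u(t_0)\|_{L^2}^2+\delta+\|q\|_{L^1(I)}\,.$$
The substitution $x=X(t,y)$ gives
\begin{align*}
\int_I\!\int\langle(\rho_\delta-\alpha\cdot j_\delta)\chi,\chi\rangle\,dx\,dt&=\int\!\!\int_Im(t,y)\,|A_{X(\cdot,y)}(t)\chi(t,X(t,y))|^2dt\,dy\\
&\le\int\sup_{t\in I}m(t,y)\,dy\,.
\end{align*}
As $\delta\to0$ we have $\rho_\delta\to\rho$ and $j_\delta\to j$ in $L^1(I)$. So the left side tends to $\|B(u,\chi)\|_{L^2(I)}^2$.
\end{proof}

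The remaining proofs use plane waves. Let $U_0$ and $\cI_0$ denote $U$ and $\cI$ for $M=0$. The symbol of $U_0(t)$ is $e^{-it|\xi|}\Pi_{\xi/|\xi|}+e^{it|\xi|}\Pi_{-\xi/|\xi|}$. Polar coordinates give
\begin{equation}\label{26}
\begin{split}
U_0(t)f(x)&=\int_{S^{d-1}}h(\omega,x\cdot\omega-t)\,d\omega\,,\\
h(\omega,p)&=(2\pi)^{-d}\int_\R e^{irp}\,\Pi_\omega\widehat f(r\omega)|r|^{d-1}dr\,.
\end{split}
\end{equation}
By Plancherel's theorem $\|h\|_{L^2(S^{d-1}\times\R)}\sim\|f\|_{\dot H^\sigma}$.

If $v=\Pi_\omega v$, then $j(v)=|v|^2\omega$. Moreover $\gamma(t)\cdot\omega-t$ is monotone for every causal curve $\gamma$. For such $v$ and $\gamma$, and for $g\in L^2(\R)$, we thus have
\begin{equation}\label{27}
|A_\gamma v|^2=(1-\dot\gamma\cdot\omega)|v|^2\,,\qquad\int_I|g(\gamma\cdot\omega-t)|^2(1-\dot\gamma\cdot\omega)\,dt\le\|g\|_{L^2(\R)}^2\,.
\end{equation}

\begin{proof}[{\bf Proof of Prop. \ref{P2}}]
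The first claim is contained in Prop.~\ref{P1}. For the second we may take $I=[0,T]$. Then
$$U(t)f=U_0(t)f+iM\int_I1_{\{t>t'\}}U_0(t-t')\beta U(t')f\,dt'\,,$$
so by Minkowski's inequality it suffices to treat $M=0$. By density we may assume $\widehat f\in C_0^\infty(\R^d\setminus\{0\})$. We claim that for any $m$ non-overlapping intervals $J_k$
\begin{equation}\label{28}
\sum_{k=1}^m\|U_0(t)f\|_{Z(J_k)}\lesssim m^{7/8}\|f\|_{\dot H^\sigma}\,.
\end{equation}
It follows that in any partition the $k$-th largest of these norms is $\lesssim k^{-1/8}\|f\|_{\dot H^\sigma}$. Since $(k^{-1/8})\in\ell^{10}$, this gives the result.

To prove (\ref{28}) take causal curves $\gamma_k$ on $J_k$ and let $p_k(\omega,t)=\gamma_k(t)\cdot\omega-t$. Define $T_k:L^2(S^{d-1}\times\R)\to L^2_t(J_k)$ by
$$T_kg(t)=\int_{S^{d-1}}g(\omega,p_k(\omega,t))\,|\partial_tp_k(\omega,t)|^{1/2}d\omega\,.$$
By (\ref{26}) and (\ref{27}) we have $\|T_k\|\lesssim1$ and $|A_{\gamma_k}U_0(t)f(\gamma_k(t))|\le T_k|h|(t)$. Fix $t_k\in J_k$. Then $T_k=T_k1_{E_k}$, where
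$$E_k=\{(\omega,p):|p-p_k(\omega,t_k)|\le2|J_k|\}\,.$$

For $z\in\R^d$, $\tau\ne0$ and $\delta>0$ we have
$$|\{\omega\in S^{d-1}:|z\cdot\omega-\tau|\le\delta\}|\lesssim(\delta/|\tau|)^{1/2}\,.$$
Indeed, we may assume that $\delta\le|\tau|/2$ and that the set is not empty. Then $|z|\ge|\tau|/2$, and $\omega\cdot z/|z|$ is confined to an interval of length $4\delta/|\tau|$.

For $t\in J_l$ we apply this with $z=\gamma_l(t)-\gamma_k(t_k)$, $\tau=t-t_k$ and $\delta=2|J_k|$. It bounds the measure of the set of $\omega$ with $(\omega,p_l(\omega,t))\in E_k$. The Cauchy--Schwarz inequality in $\omega$ and (\ref{27}) now give
$$\|T_kT_l^*\|=\|T_lT_k^*\|\lesssim\|T_l1_{E_k}\|\lesssim\Big(1+\frac{\dist(J_k,J_l)}{|J_k|}\Big)^{-1/4}.$$
Among the intervals with $|J_l|\ge|J_k|$, the $i$-th one on either side of $J_k$ has distance at least $(i-1)|J_k|$ from $J_k$. Hence
$$\sum_{k,l}\|T_lT_k^*\|\le2\sum_k\sum_{|J_l|\ge|J_k|}\|T_lT_k^*\|\lesssim m^{7/4}\,.$$
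So $\|\sum_kT_k^*g_k\|_{L^2}\lesssim m^{7/8}$ for all unit vectors $g_k\in L^2_t(J_k)$. By duality $\sum_k\|T_k|h|\|_{L^2_t}\lesssim m^{7/8}\|h\|_{L^2}$, which proves (\ref{28}).
\end{proof}

\begin{proof}[{\bf Proof of Prop. \ref{P3}}]
Prop.~\ref{P1} applied to $z=P_{\le N}\cI F$ gives $\|z\|_Y<\infty$ and $\|z\|_Y^2\lesssim\|F\|_{Y'}\|z\|_Y$. Letting $N\to\infty$ we obtain (\ref{4}), by (\ref{3}) and Fatou's lemma. Estimate (\ref{6}) is dual to $\|U(t)f\|_Z\lesssim\|f\|_{\dot H^\sigma}$.

For (\ref{5}) let $z=P_N\cI F$, which is bounded and continuous. In view of (\ref{4}) three bounds remain.

\smallskip\noindent
{\bf (i)} $\|z\|_Z\lesssim N^{2\sigma}\|F\|_{Z'}$. First let $M=0$. By (\ref{26}) the kernel of $P_NU_0(t)$ is $\int k_N(x\cdot\omega-t)\Pi_\omega\,d\omega$, where $k_N(p)=N^dk_1(Np)$ and $k_1\in{\mathcal S}(\R)$. In particular $\|k_N\|_{L^1}\sim N^{2\sigma}$. Put
$$h_\omega(p)=\int_I\!\int|k_N(p-y\cdot\omega+t')|\,|\Pi_\omega F(t',y)|\,dy\,dt'\,.$$
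By (\ref{27}),
$$|A_\gamma z(t,\gamma(t))|\le\int_{S^{d-1}}h_\omega(\gamma\cdot\omega-t)(1-\dot\gamma\cdot\omega)^{1/2}d\omega\,,$$
and so $\|z\|_Z\le\int\|h_\omega\|_{L^2}\,d\omega$. For $0\le g\in L^2(\R)$ let $\tilde g(p')=\int|k_N(p-p')|g(p)\,dp$ and
$$\chi(t,y)=\tilde g(y\cdot\omega-t)\frac{\Pi_\omega F(t,y)}{|\Pi_\omega F(t,y)|}\,,$$
with $\chi=0$ where $\Pi_\omega F=0$. Then $\int gh_\omega\,dp=\|\langle F,\chi\rangle\|_{L^1(I)}$, and (\ref{27}) gives $\|\chi\|_Z\le\|\tilde g\|_{L^2}\lesssim N^{2\sigma}\|g\|_{L^2}$. Hence $\|h_\omega\|_{L^2}\lesssim N^{2\sigma}\|F\|_{Z'}$, as required.

For general $M$ we have $z=z_0+iM\cI(\beta z_0)$ with $z_0=P_N\cI_0F$. By Minkowski's inequality and Prop.~\ref{P2}, the last term has $Z$ norm $\lesssim N^\sigma\|z_0\|_{L^\infty_tL^2_x}$. This is $\lesssim N^{2\sigma}\|F\|_{Z'}$ by (\ref{6}), applied with $M=0$ on subintervals of $I$.

\smallskip\noindent
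{\bf (ii)} $\|z\|_Y\lesssim N^\sigma\|F\|_{Z'}$. By Prop.~\ref{P1} we have $\|z\|_Y^2\le2\|P_NF\|_{Z'}\|z\|_Z$. Now use (i).

\smallskip\noindent
{\bf (iii)} $\|z\|_Z\lesssim N^\sigma\|F\|_{Y'}$. Let $\gamma$ be a causal curve, let $g:I\to{\mathbb C}^n$ be bounded with $\int_I|g|^2dt\le1$, and let $0\le\kappa\in C_0^\infty(\R^d)$ have integral $1$. The function
$$H(t,x)=\kappa(x-\gamma(t))A_\gamma(t)g(t)$$
belongs to $L^\infty_tL^{4/3}_x$ and satisfies $\|H\|_{Z'}\le1$. Up to sign, the adjoint $\cI^*$ is the Duhamel integral starting from the other endpoint of $I$. So (ii) gives
$$\Big|\int_I\!\int\langle z,H\rangle\,dx\,dt\Big|\le\|F\|_{Y'}\|P_N\cI^*H\|_Y\lesssim N^\sigma\|F\|_{Y'}\,.$$
Let $\kappa$ tend to the Dirac measure, and take the supremum over $g$ and $\gamma$.
\end{proof}

\end{document}
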